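\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dB}{\dot{B}}
\newcommand{\iTheta}{\varTheta_*}
\newcommand{\ls}{\lesssim}

\title{A short proof of the interpolation theorem\\ for $B_w^u$-function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nakai and Sobukawa on real interpolation of $B_w^u$-function spaces. All norms are sampled along one sparse geometric sequence of radii, after which only geometric series have to be summed. No weighted Hardy inequality is needed, and one hypothesis on the weights is relaxed. We also correct the non-homogeneous statement, whose interval of integration must depend on the order of the two weights.
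\end{abstract}

\section{Introduction}\label{s:intro}

The aim of this paper is to give a short and self-contained proof of the interpolation formula
\[
 (\dB_{w_0}^{u_0}(E),\dB_{w_1}^{u_1}(E),\Theta)_u=\dB_w^u(E),
 \qquad w=w_0\,\Theta(w_1/w_0),
\]
and of its non-homogeneous version. Both are due to Nakai and Sobukawa \cite[Theorem~3.1]{NS}. Throughout, we refer to the arXiv version of their paper.

We begin with their setting. Write $Q_r$ for the cube $(-r,r)^n$, or for the ball $\{y\in\R^n:|y|<r\}$. Suppose that a quasi-normed function space $E(Q_r)$ is given for every $r>0$, and let $E_Q(\R^n)$ consist of the measurable functions whose restriction to each $Q_r$ lies in $E(Q_r)$. As in \cite{NS}, spaces modulo constants are allowed, and the constant in the quasi-triangle inequality is understood not to depend on $r$.

The family $\{E(Q_r)\}$ has the \emph{restriction property} if restriction maps $E(Q_r)$ into $E(Q_t)$ for $t<r$, with
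\begin{equation}\label{res}
 \|f\|_{E(Q_t)}\le C_E\|f\|_{E(Q_r)}.
\end{equation}
It has the \emph{decomposition property} if, for each $r>0$, every $f\in E_Q(\R^n)$ splits in $E_Q(\R^n)$ as $f=f_0+f_1$, where
\begin{equation}\label{dec}
\begin{aligned}
 \|f_0\|_{E(Q_t)}&\le
 \begin{cases}
  C_E\|f\|_{E(Q_t)} & (t<r),\\
  C_E\|f\|_{E(Q_{ar})} & (t\ge r),
 \end{cases}
\\
 \|f_1\|_{E(Q_t)}&\le
 \begin{cases}
  0 & (t<cr),\\
  C_E\|f\|_{E(Q_{bt})} & (t\ge cr).
 \end{cases}
\end{aligned}
\end{equation}
The constants $C_E,a,b,c>0$ depend only on the family. Given $w:(0,\infty)\to(0,\infty)$ and $u\in(0,\infty]$, the spaces $\dB_w^u(E)$ and $B_w^u(E)$ are defined inside $E_Q(\R^n)$ by the finiteness of
\begin{align*}
 \|f\|_{\dB_w^u(E)}&=\big\|w(r)\|f\|_{E(Q_r)}\big\|_{L^u((0,\infty),dr/r)},\\
 \|f\|_{B_w^u(E)}&=\big\|w(r)\|f\|_{E(Q_r)}\big\|_{L^u([1,\infty),dr/r)}.
\end{align*}
Interpolation of particular classes of these spaces has been studied by several authors.

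\begin{exmp}
For $E=L^p$ one obtains the local Morrey-type spaces. Burenkov and Nursultanov \cite{BN} described their real interpolation spaces for fixed $p$. Generalizations were given by Burenkov, Nursultanov and Chigambayeva \cite{BNC}, and a discrete approach by Berezhnoi \cite{Be}. For the complex method, see \cite{HNSS}.
\end{exmp}

\begin{exmp}
For $w(r)=r^{-\sigma}$ and $u=\infty$ one obtains the spaces $\dB_\sigma(E)$ and $B_\sigma(E)$ of Komori-Furuya, Matsuoka, Nakai and Sawano \cite{KMNS}. When $E$ is a lattice, Sawano \cite{Sa} derived their real interpolation from an equivalent expression for the norm. The theorem in \cite{NS} also covers Campanato and Lipschitz spaces $E$, which are not lattices.
\end{exmp}

The only earlier proof of the general theorem that we know is the original one. It reduces the exponents by an embedding lemma and changes variables after smoothing $w_0/w_1$. It then applies Muckenhoupt's characterization of the weighted Hardy inequalities, whose conditions are checked in six cases, and treats the supremum norms separately \cite[Section~4]{NS}.

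We replace these steps by the choice of one large number $R$. At the radii $R^k$, the constants $a,b,c$ cost only a shift of the index by one, and the hypotheses on the weights become exact geometric growth or decay. The theorem then follows from the estimate
\begin{equation}\label{key}
 x_k\ls y_k\ls\sup_j2^{-|j-k|}x_j,
\end{equation}
where $x_k$ and $y_k$ are samples of the integrands of the two norms to be compared. The homogeneous and non-homogeneous spaces are handled together, and the relative sizes of $u_0,u_1,u$ play no role.

The ingredients have precedents. The left inequality in \eqref{key}, and the use of \eqref{dec} to estimate the $K$-functional at $w_0(r)/w_1(r)$, come from \cite{NS}. A dyadic form of our Lemma~\ref{lem:sample} occurs in the proof of \cite[Lemma~4.1]{NS}. Sampling the $K$-functional is classical, and our model is the interpolation of weighted sequence spaces in \cite[Lemma~3.1.3 and Theorem~5.6.1]{BL}; for sequences adapted to a parameter function, see Janson \cite{Ja}. The supremum in \eqref{key} is a variant of Tao's frequency envelopes \cite{Tao}. No result from these works is assumed in the proof.

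Section~\ref{s:def} fixes the notation. Section~\ref{s:main} states the theorem, together with a counterexample to one case of the original formulation. The proof is in Section~\ref{s:proof}.

\section{Notation and definitions}\label{s:def}

We write $X\ls Y$ if $X\le CY$ with $C$ depending only on the fixed spaces, weights and exponents, and $X\sim Y$ if $X\ls Y\ls X$. All integrands are understood to be measurable.

A function $F:(0,\infty)\to[0,\infty]$ is \emph{almost increasing} if $F(r)\le CF(s)$ whenever $r\le s$, and \emph{almost decreasing} if $F(s)\le CF(r)$ whenever $r\le s$. A function $v:(0,\infty)\to(0,\infty)$ is \emph{doubling} if $v(r)\le Cv(s)$ whenever $1/2\le r/s\le2$. By iteration, $2$ may be replaced here by any larger number. Let $\cW^\infty$ be the class of almost decreasing doubling functions, and $\cW^*$ the subclass of those $v$ for which
\[
 \int_r^\infty v(t)\,\frac{dt}t\le Cv(r)\qquad(r>0).
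\]
The class $\iTheta$ consists of the functions $\Theta:(0,\infty)\to(0,\infty)$ that satisfy
\begin{equation}\label{Theta}
 \Theta(st)\le C\max(s^{\theta_0},s^{\theta_1})\,\Theta(t)\qquad(s,t>0)
\end{equation}
for some $C>0$ and $\theta_0,\theta_1\in(0,1)$. For such $\Theta$, the functions $\Theta(t)$ and $\Theta(1/t)$ are doubling, and so is $w_0\,\Theta(w_1/w_0)$ if $w_0,w_1\in\cW^\infty$.

For a couple $(A_0,A_1)$ of the spaces above and $f\in E_Q(\R^n)$, put
\[
 K(t,f)=K(t,f;A_0,A_1)=\inf_{f=f_0+f_1}\big(\|f_0\|_{A_0}+t\|f_1\|_{A_1}\big),
\]
with the value $\infty$ if $f\notin A_0+A_1$. This is nondecreasing in $t$. For an interval $I\subset(0,\infty)$, the space $(A_0,A_1,\Theta)_{u,I}$ is defined by the finiteness of
\[
 \|\Theta(1/t)K(t,f)\|_{L^u(I,dt/t)}.
\]
We omit $I$ when $I=(0,\infty)$. If in addition $\Theta(t)=t^\theta$, this is the usual space $(A_0,A_1)_{\theta,u}$.

\section{Main results}\label{s:main}

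All equalities of spaces below include the equivalence of their quasi-norms.

\begin{thm}\label{thm:IP}
Let $\{E(Q_r)\}$ have the restriction and decomposition properties. Let $u_0,u_1,u\in(0,\infty]$, $w_0,w_1\in\cW^\infty$ and $\Theta\in\iTheta$, and put $w=w_0\,\Theta(w_1/w_0)$. Suppose that $w_i\in\cW^*$ whenever $u_i<\infty$, and that one of the following holds for some $\epsilon>0$:
\begin{enumerate}
\item[\rm(A)] $(w_0(r)/w_1(r))r^{-\epsilon}$ is almost increasing;
\item[\rm(B)] $(w_1(r)/w_0(r))r^{-\epsilon}$ is almost increasing.
\end{enumerate}
Then
\begin{equation}\label{hom}
 (\dB_{w_0}^{u_0}(E),\dB_{w_1}^{u_1}(E),\Theta)_u=\dB_w^u(E)
\end{equation}
and
\begin{equation}\label{nonhom}
 (B_{w_0}^{u_0}(E),B_{w_1}^{u_1}(E),\Theta)_{u,I}=B_w^u(E),
\end{equation}
where $I=[1,\infty)$ in case {\rm(A)} and $I=(0,1]$ in case {\rm(B)}.
\end{thm}

\begin{rem}
This differs from \cite[Theorem~3.1]{NS} in two ways. First, $w_i\in\cW^*$ is required there whenever $\min(u_i,u)<\infty$, so our hypothesis is weaker. Second, \eqref{nonhom} is stated there with $I=[1,\infty)$ in both cases. In case (B) that statement is false, by the example below. The original proof reduces (B) to (A) by exchanging the two spaces, and this exchange turns $[1,\infty)$ into $(0,1]$. One may also take $I=(0,\infty)$ in both cases; see Remark~\ref{rem:full}.
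\end{rem}

\begin{exmp}
Let $E=L^1$, $u_0=u_1=u=\infty$, $w_0(r)=r^{-n}$, $w_1(r)=1$ and $\Theta(t)=t^{1/2}$. All hypotheses of \cite[Theorem~3.1]{NS} hold, we are in case (B), and $w(r)=r^{-n/2}$. For $f\equiv1$ we have $\|f\|_{L^1(Q_r)}=|Q_1|r^n$, so $f\notin B_w^\infty(L^1)$. However,
\[
 \Theta(1/t)K(t,f)\le t^{-1/2}\|f\|_{B_{w_0}^\infty(L^1)}\le|Q_1|\qquad(t\ge1),
\]
so $f\in(B_{w_0}^\infty(L^1),B_{w_1}^\infty(L^1),\Theta)_{\infty,[1,\infty)}$.
\end{exmp}

The choice $u_0=u_1=\infty$, $w_0=1$, $w_1(r)=r^{-\sigma}$ gives the next formula, which \cite[Corollary~3.2]{NS} covers only for $u=\infty$.

\begin{cor}
Let $\{E(Q_r)\}$ be as in Theorem~\ref{thm:IP}. For $\sigma>0$, $\theta\in(0,1)$ and $u\in(0,\infty]$,
\[
 (\dB_0(E),\dB_\sigma(E))_{\theta,u}=\dB_w^u(E),\qquad w(r)=r^{-\theta\sigma}.
\]
\end{cor}

\section{Proof of the main theorem}\label{s:proof}

In the homogeneous case let $I=(0,\infty)$ and $J=\Z$. In the non-homogeneous case let $I=[1,\infty)$ and $J=\{0,1,2,\dots\}$. In either case, $A_0$, $A_1$ and $A$ denote the spaces with parameters $(w_0,u_0)$, $(w_1,u_1)$ and $(w,u)$. The indices $j,k$ run over $J$. We need one lemma.

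\begin{lem}\label{lem:sample}
Let $v$ be doubling, $F$ almost increasing and $q\in(0,\infty]$. If $s_0=1$ and $2\le s_{k+1}/s_k\le M$ for all $k\in J$, then
\[
 \|vF\|_{L^q(I,ds/s)}\sim\big\|\{v(s_k)F(s_k)\}_k\big\|_{\ell^q}.
\]
The constants depend only on $q$, $M$ and the constants in the hypotheses on $v$ and $F$.
\end{lem}

\begin{proof}
The intervals $[s_k,s_{k+1})$ partition $I$, and their $ds/s$-measures lie between $\log2$ and $\log M$. On the $k$th interval,
\[
 v(s_k)F(s_k)\ls v(s)F(s)\ls v(s_{k+1})F(s_{k+1}).
\]
Take $L^q$ quasi-norms and note that $k+1\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Multiplying $w_1$ by a positive constant changes $K$ and $w$ only by bounded factors, so we may suppose that $w_0(1)=w_1(1)$. In Parts 1 and 2 we assume (A).

\medskip\noindent
\underline{Part 1}. Choice of the radii.
For $R>\max(2,a,b,1/c)$, put
\[
 t_k=\frac{w_0(R^k)}{w_1(R^k)},\qquad
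 \alpha_k=\frac{w(R^k)}{w_0(R^k)}=\Theta(1/t_k),\qquad
 \beta_k=\frac{w(R^k)}{w_1(R^k)}=t_k\Theta(1/t_k).
\]
We fix $R$ so large that, for all $k$,
\begin{equation}\label{geom}
 \frac{\alpha_{k+1}}{\alpha_k}\le\frac14,\qquad
 \frac{\beta_k}{\beta_{k+1}}\le\frac14,\qquad
 \text{and, if $u_0<\infty$,}\quad
 \frac{w_0(R^{k+1})}{w_0(R^k)}\le\frac12.
\end{equation}
To see that this is possible, note that $\lambda=t_{k+1}/t_k\ge R^\epsilon/C$ by (A), with $C$ independent of $R$ and $k$. By \eqref{Theta}, the first two quotients are at most $C\max_i\lambda^{-\theta_i}$ and $C\max_i\lambda^{\theta_i-1}$. For the third, $w_0\in\cW^*$ gives
\[
 w_0(R^{k+1})\log R\le C\int_{R^k}^{R^{k+1}}w_0(t)\,\frac{dt}t\le C^2w_0(R^k).
\]
So all three tend to $0$ as $R\to\infty$, uniformly in $k$.

Write $|g|_j=\|g\|_{E(Q_{R^j})}$. By \eqref{res} and Lemma~\ref{lem:sample} with $s_j=R^j$,
\begin{equation}\label{disc}
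 \|g\|_{A_i}\sim\big\|\{w_i(R^j)|g|_j\}_j\big\|_{\ell^{u_i}}\qquad(i=0,1),
\end{equation}
and likewise for $A$. The lemma also applies with $s_k=t_k$. Indeed, $t_0=1$, and the ratios $t_{k+1}/t_k$ are at least $16$ by \eqref{geom} and bounded above by doubling. Thus, if $f\in E_Q(\R^n)$ and
\[
 x_k=w(R^k)|f|_k,\qquad
 y_k=\Theta(1/t_k)K(t_k,f)=\inf_{f=f_0+f_1}\big(\alpha_k\|f_0\|_{A_0}+\beta_k\|f_1\|_{A_1}\big),
\]
then
\[
 \|f\|_A\sim\|x\|_{\ell^u}
 \quad\text{and}\quad
 \|f\|_{(A_0,A_1,\Theta)_{u,I}}\sim\|y\|_{\ell^u}.
\]

\medskip\noindent
\underline{Part 2}. Proof of $\|x\|_{\ell^u}\sim\|y\|_{\ell^u}$.
Every decomposition $f=f_0+f_1$ satisfies
\[
 x_k\ls\alpha_kw_0(R^k)|f_0|_k+\beta_kw_1(R^k)|f_1|_k
 \ls\alpha_k\|f_0\|_{A_0}+\beta_k\|f_1\|_{A_1},
\]
by the quasi-triangle inequality and \eqref{disc}. Hence $x_k\ls y_k$.

Conversely, let $x\in\ell^u$, fix $k$, and put $m_k=\sup_j2^{-|j-k|}x_j$. Since $w$ is doubling,
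\begin{equation}\label{env}
 w(R^j)|f|_{j+1}\ls x_{j+1}\ls2^{|j-k|}m_k.
\end{equation}
Split $f=f_0+f_1$ as in \eqref{dec} with $r=R^k$. By \eqref{res} and $R>\max(a,b,1/c)$,
\[
 |f_0|_j\ls|f|_{\min(j,k)+1},\qquad
 |f_1|_j\ls|f|_{j+1},\qquad
 |f_1|_j=0\ \text{ for }j<k.
\]
Together with \eqref{geom} and \eqref{env}, this gives
\begin{alignat*}{2}
 \beta_kw_1(R^j)|f_1|_j
 &\ls\frac{\beta_k}{\beta_j}\,w(R^j)|f|_{j+1}
 \ls2^{-|j-k|}m_k
 &\qquad&(j\ge k),\\
 \alpha_kw_0(R^j)|f_0|_j
 &\ls\frac{\alpha_k}{\alpha_j}\,w(R^j)|f|_{j+1}
 \ls2^{-|j-k|}m_k
 &&(j\le k),\\
 \alpha_kw_0(R^j)|f_0|_j
 &\ls\frac{w_0(R^j)}{w_0(R^k)}\,w(R^k)|f|_{k+1}
 \ls\frac{w_0(R^j)}{w_0(R^k)}\,m_k
 &&(j>k).
\end{alignat*}
The last quotient is bounded because $w_0$ is almost decreasing, and it is at most $2^{-|j-k|}$ if $u_0<\infty$. Taking $\ell^{u_1}$ and $\ell^{u_0}$ quasi-norms in $j$, we obtain from \eqref{disc} that $f_i\in A_i$ and
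\[
 y_k\le\alpha_k\|f_0\|_{A_0}+\beta_k\|f_1\|_{A_1}\ls m_k.
\]
This proves \eqref{key}. Finally, $\sup_km_k\le\sup_jx_j$, and for $u<\infty$,
\[
 \sum_km_k^u\le\sum_jx_j^u\sum_k2^{-u|j-k|}\ls\sum_jx_j^u.
\]
Hence $\|y\|_{\ell^u}\ls\|x\|_{\ell^u}$, and both \eqref{hom} and \eqref{nonhom} hold in case (A).

\medskip\noindent
\underline{Part 3}. Case (B).
The function $\tilde\Theta(t)=t\,\Theta(1/t)$ satisfies \eqref{Theta} with exponents $1-\theta_0$ and $1-\theta_1$. Moreover,
\[
 w=w_1\tilde\Theta(w_0/w_1),\qquad
 \Theta(1/t)K(t,f;A_0,A_1)=\tilde\Theta(t)K(1/t,f;A_1,A_0).
\]
Apply case (A) to $(A_1,A_0,\tilde\Theta)$ and substitute $t\mapsto1/t$. This substitution preserves $dt/t$ and $(0,\infty)$, and carries $[1,\infty)$ onto $(0,1]$.
\end{proof}

\begin{rem}\label{rem:full}
Formula \eqref{nonhom} also holds with $I=(0,\infty)$. By the symmetry in Part 3, it suffices to bound the contribution of $0<t<1$ in case (A). For $j\ge0$ we have $w_1(R^j)|f|_j=x_j/\beta_j\ls4^{-j}\|f\|_A$, so $\|f\|_{A_1}\ls\|f\|_A$. Therefore
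\[
 \Theta(1/t)K(t,f)\le t\,\Theta(1/t)\|f\|_{A_1}
 \ls t^{1-\max(\theta_0,\theta_1)}\|f\|_A\qquad(0<t<1),
\]
and this power of $t$ belongs to $L^u((0,1),dt/t)$.
\end{rem}

\end{document}
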